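\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}

\def\H{{\bf H}}
\def\S{{\bf S}}
\def\HH{{\mathcal H}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pv}{\operatorname{p.v.}}

\begin{document}

\title{Sharp bounds and rigidity for invariant sets\\ of the double Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that if a set $V$ fills a fraction $\delta$ of a product set $A\times B$, then the double Hilbert transform $\H$ satisfies $\|\H\chi_V-\chi_V\|_2\geq\frac4\pi\sqrt\delta\,\|\chi_V\|_2$. The rate and the constant are optimal for every $A$ and $B$, and in a square they are attained asymptotically by thin ellipses. For the double dyadic shift on the unit square the minimal ratio is exactly $\sqrt{2\delta}$. We also prove the trichotomy conjecture of Abakumov, Domelevo, Petermichl and Poltoratski: an invariant set bounded by a locally finite family of lines is a union of parallel strips, a fan, or a carry set. Finally, we find all two-valued sums of finitely many measurable traveling waves.
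\end{abstract}

\section{Introduction}

This note concerns the extent to which the indicator of a planar set can be fixed by the double Hilbert transform. The question was studied by Abakumov, Domelevo, Petermichl and Poltoratski \cite{ADPP}, who were led to it by lower bounds for iterated commutators. We give a sharp form of their theorem on approximately invariant sets, and we prove the classification that they conjectured for exactly invariant polygonal sets.

We write
$$\HH f(x)=\frac1\pi\,\pv\int_\R\frac{f(t)}{x-t}\,dt,$$
and $\H=\HH_1\HH_2$ for the composition of the Hilbert transforms in the two variables of $\R^2$. All norms are $L^2$ norms. The \emph{spectrum} of a function is the support of its Fourier transform. Let $Q_{1,3}=\{\xi_1\xi_2>0\}$ and $Q_{2,4}=\{\xi_1\xi_2<0\}$. The symbol of $\H$ is $-\sign(\xi_1\xi_2)$, so
$$P=\tfrac12(\mathcal I-\H)$$
is the orthogonal projection with symbol $\chi_{Q_{1,3}}$, and $\|\H f-f\|=2\|Pf\|$.

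No bounded set of positive measure satisfies $\H\chi_V=\chi_V$. On the other hand, Theorem 1 of \cite{ADPP} shows that $\|\H\chi_V-\chi_V\|/\|\chi_V\|$ can be arbitrarily small. The example is a truncated diagonal strip. If it fills a fraction $\delta$ of the circumscribed rectangle, the bound obtained there for this ratio is $C\sqrt{\delta|\log\delta|}$; no quantitative lower bound is given. Our first result identifies the optimal rate, the optimal constant, the order of the next term, and the limiting shape of the extremal sets.

\begin{theorem}\label{T1}
Let $A,B\subset\R$ be measurable sets of finite positive measure.

(i) Every $f\in L^2(\R^2)$ vanishing outside $A\times B$ satisfies
\begin{equation}\label{main}
\|\H f-f\|\geq\frac4\pi\,\frac{\left|\int f\right|}{\sqrt{|A||B|}} .
\end{equation}

(ii) For $0<\delta\leq1$,
$$\inf\left\{\frac{\|\H\chi_V-\chi_V\|}{\|\chi_V\|}:\ V\subset A\times B,\ |V|=\delta|A||B|\right\}=\kappa(\delta)\sqrt\delta,$$
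where $\kappa$ does not depend on $A$ and $B$, is nondecreasing, and satisfies
\begin{equation}\label{kappa}
\frac4\pi\sqrt{1+\frac{\delta^2}{22}}\leq\kappa(\delta)\leq\frac4\pi\sqrt{1+\delta^2},\qquad\kappa(1)=\sqrt2 .
\end{equation}
In particular, $4/\pi$ is the best constant in \eqref{main} for every $A$ and $B$, even among indicators.

(iii) Let $A=B=[-1,1]$. For $0<\alpha\leq\pi/2$ the open ellipse
$$E_\alpha=\{(x,y):\ x^2-2xy\cos\alpha+y^2<\sin^2\alpha\}$$
has $\delta=\frac\pi4\sin\alpha$ and $\|\H\chi_{E_\alpha}-\chi_{E_\alpha}\|=2\sqrt{\alpha/\pi}\,\|\chi_{E_\alpha}\|$. Thus the quotient of the two sides of \eqref{main} for $\chi_{E_\alpha}$ tends to $1$ as $\alpha\to0$. For any sequence of sets $V_j\subset[-1,1]^2$ with this property, $\chi_{V_j}/|V_j|$ converges weakly to the semicircle law $\frac2\pi\sqrt{1-t^2}\,dt$ on the diagonal $\{(t,t):|t|\leq1\}$.
\end{theorem}

Reflection in one variable gives the corresponding statement for the eigenvalue $-1$. The independence of $A$ and $B$ in (ii) may be compared with the theorem of Stein and Weiss \cite{SW} that the distribution of $\HH\chi_A$ depends only on $|A|$.

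Let $\mathcal P^1_+\mathcal P^2_+$ be the Fourier projection onto the first quadrant. It is deduced in \cite{ADPP} that $\|\mathcal P^1_+\mathcal P^2_+\chi_V\|$ is not bounded below by a constant multiple of $\|\chi_V\|$. Since $\|Pf\|^2=2\|\mathcal P^1_+\mathcal P^2_+f\|^2$ for real $f$, we obtain the following substitute.

\begin{corollary}
If $V\subset A\times B$, then
$\|\mathcal P^1_+\mathcal P^2_+\chi_V\|\geq\frac{\sqrt2}\pi\,|V|\,(|A||B|)^{-1/2}$,
and the constant is best possible.
\end{corollary}

The dyadic model of $\HH$ is the unitary operator $\mathcal S_0:h_{I_\pm}\mapsto\pm h_{I_\mp}$. Here $h_I$ is the Haar function of a dyadic interval $I$, and $I_-$, $I_+$ are the left and right halves of $I$. Put $\S=\mathcal S_0\otimes\mathcal S_0$. Theorem 2 of \cite{ADPP} is proved with subsets of the unit square of measure $\delta=2^{-n}$ for which the corresponding ratio is $2\sqrt\delta$. This extremal problem has an exact solution.

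\begin{theorem}\label{T2}
For every $0<\delta\leq1$,
$$\min\left\{\frac{\|\S\chi_V-\chi_V\|}{\|\chi_V\|}:\ V\subset[0,1)^2,\ |V|=\delta\right\}=\sqrt{2\delta}.$$
\end{theorem}

We turn to exact invariance. As in \cite{ADPP}, a set $S$ is \emph{invariant in the spectral sense} if the spectrum of $\chi_S$ lies in $Q_{2,4}\cup\{0\}$. Besides unions of parallel lines, two kinds of examples with rectilinear boundary were found there. A \emph{fan} is the union of alternate sectors cut out by an odd number $k\geq3$ of concurrent lines. For a fan,
\begin{equation}\label{fan}
\chi_S=\frac12+\frac12\sum_{d=1}^k\sign w_d\quad\text{a.e.},
\end{equation}
with suitable affine functions $w_d$ vanishing on these lines. A \emph{carry set} is defined by the inequality $\{w_1\}+\{w_2\}>1$, where $w_1,w_2$ are affine functions with independent linear parts and $\{\cdot\}$ is the fractional part. For a carry set,
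\begin{equation}\label{carry}
\chi_S=\{w_1\}+\{w_2\}+\{w_3\}-1\quad\text{a.e.},\qquad w_1+w_2+w_3=0 .
\end{equation}
Up to null sets, both classes are closed under complementation.

The \emph{faces} of a locally finite family of lines are the components of the complement of their union. Call $S$ \emph{polygonal} if $\chi_S$ is a.e.\ constant on every face of such a family. This holds whenever $\partial S$ is contained in a locally finite union of lines. The next theorem proves the trichotomy conjecture \cite[Conjecture 2]{ADPP}, under a weaker assumption on the spectrum.

\begin{theorem}\label{T3}
Let $S$ be polygonal, and suppose that $\widehat{\chi_S}$ vanishes on some nonempty open cone. Then, up to a null set, $S$ is a union of parallel strips and half-planes, a fan, or a carry set. Such a set is invariant in the spectral sense if and only if all its boundary lines have finite positive slope.
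\end{theorem}

When the spectrum lies on finitely many lines, no assumption on the boundary is needed. In the statement below, the $\ell_d$ are nonzero linear forms. If the second variable is time and $\ell_d=x-a_dt$, the terms $f_d(\ell_d)$ are traveling waves.

\begin{theorem}\label{T4}
For a measurable set $S\subset\R^2$ the following are equivalent:

(a) $\chi_S=\sum_{d=1}^nf_d(\ell_d)$ a.e., for some $n$ and some measurable $f_d:\R\to\R$;

(b) the spectrum of $\chi_S$ lies on finitely many lines through the origin;

(c) up to a null set, $S$ is a union of parallel lines, a fan, or a carry set.

\noindent If in (a) $n\geq2$, the $\ell_d$ are pairwise non-proportional, and the $f_d$ are bounded and not a.e.\ constant, then the terms $f_d(\ell_d)$ agree, up to order and additive constants, with those of \eqref{fan} or of \eqref{carry}.
\end{theorem}

This answers Question 5 of \cite{ADPP} and proves the classification conjectured in Theorem 9 there. It also gives the floor rigidity conjecture \cite[Conjecture 1]{ADPP}, once the two values are normalized to be consecutive (Corollary \ref{Cfloor}).

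Sections \ref{sec:cont}--\ref{sec:waves} contain the proofs of Theorems \ref{T1}--\ref{T4}, in this order. The one substantial result that we take from \cite{ADPP} is the classification of line arrangements without ordinary points, stated in Section \ref{sec:class}. Two problems that we have not solved are recorded as questions.

\section{Continuous case}\label{sec:cont}

Let $R=[-1,1]^2$. It is classical that an even homogeneous singular integral of the indicator of an ellipse is constant inside the ellipse. See \cite{MMRSV} for a different variational problem in which ellipses and the semicircle law are extremal. What we need is that $P\chi_{E_\alpha}$ keeps the same constant value on almost the whole of the circumscribed square.

\begin{lemma}[ellipses]\label{Lell}
For $0<\alpha\leq\pi/2$ there is a set $C_\alpha\subset R\setminus E_\alpha$ with $|C_\alpha|\leq\alpha^4/12$ such that
\begin{equation}\label{ell}
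P\chi_{E_\alpha}=\frac\alpha\pi-\chi_{C_\alpha}\quad\text{a.e.\ on }R .
\end{equation}
Moreover, $|E_\alpha|=\pi\sin\alpha$ and $\|P\chi_{E_\alpha}\|^2=\alpha\sin\alpha$.
\end{lemma}

\begin{proof}
The ellipse is given by $|x-y\cos\alpha|<\sin\alpha\sqrt{1-y^2}$. Hence it lies in $R$ and has area $\pi\sin\alpha$. On $R$ write $x=\cos\theta$, $y=\cos\omega$ with $\theta,\omega\in[0,\pi]$. Then $\cos(\theta+\omega)\leq\cos(\theta-\omega)$ and
$$x^2-2xy\cos\alpha+y^2-\sin^2\alpha=\big(\cos\alpha-\cos(\theta-\omega)\big)\big(\cos\alpha-\cos(\theta+\omega)\big).$$
Let $k(t)=\frac\alpha\pi+\sum_{n\geq1}c_n\cos nt$ be the indicator of $\{t:\cos t>\cos\alpha\}$. The factorization shows that, a.e.\ on $R$,
$$\chi_{E_\alpha}=k(\theta-\omega)-k(\theta+\omega)=2\sum_{n\geq1}c_n\sin n\theta\,\sin n\omega .$$
The series converges in $L^2(d\theta\,d\omega)$, hence also in $L^2(R)$.

We use the classical formula for Chebyshev polynomials \cite[\S4.3]{Tr}: the Hilbert transform of the function equal to $\sin n\theta$ on $(-1,1)$, and to $0$ elsewhere, equals $\cos n\theta$ on $(-1,1)$. It gives $\H\chi_{E_\alpha}=2\sum c_n\cos n\theta\cos n\omega$ on $R$. Therefore, on $R$,
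$$P\chi_{E_\alpha}=-\sum_{n\geq1}c_n\cos n(\theta+\omega)=\frac\alpha\pi-k(\theta+\omega).$$
This is \eqref{ell}, with $C_\alpha$ the union of the two corners $\theta+\omega<\alpha$ and $\theta+\omega>2\pi-\alpha$. They are disjoint from $E_\alpha$, and
$$|C_\alpha|=2\iint_{\theta+\omega<\alpha}\sin\theta\sin\omega\,d\theta\,d\omega\leq2\iint_{\theta+\omega<\alpha}\theta\omega\,d\theta\,d\omega=\frac{\alpha^4}{12}.$$
Finally, $\|P\chi_{E_\alpha}\|^2=\int_{E_\alpha}P\chi_{E_\alpha}=\frac\alpha\pi|E_\alpha|$.
\end{proof}

\begin{lemma}[the dual extremal function]\label{Ldual}
There is a real function $g\in L^2(\R^2)$ with $Pg=g$, $g=1$ on $R$, and $\|g\|=\pi$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lell}, the functions $\frac\pi\alpha P\chi_{E_\alpha}$ have norm at most $\pi$, and their restrictions to $R$ tend to $1$ in $L^2(R)$ as $\alpha\to0$. Let $g$ be a weak limit along a sequence $\alpha\to0$. Then $Pg=g$, $g=1$ on $R$ and $\|g\|\leq\pi$. Also
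$$\pi\sin\alpha=\langle\chi_{E_\alpha},g\rangle=\langle P\chi_{E_\alpha},g\rangle\leq\sqrt{\alpha\sin\alpha}\,\|g\|,$$
and letting $\alpha\to0$ gives $\|g\|\geq\pi$.
\end{proof}

To pass from the square to arbitrary product sets we use measure-preserving Herglotz functions. These go back to Boole, see \cite{Le}, and they are the substitutions that produce the bent strips of \cite{ADPP}. We include the proof of the version that we need.

\begin{lemma}[Herglotz substitution]\label{Lsub}
Let $A\subset\R$ have measure $2$. There is a measure-preserving map $\phi:\R\to\R$ such that $\phi^{-1}([-1,1])=A$ up to a null set and $\HH(h\circ\phi)=(\HH h)\circ\phi$ for all $h\in L^2(\R)$.
\end{lemma}

\begin{proof}
For $z$ in the upper half-plane $\C_+$ put
$$M(z)=\int_A\frac{dt}{t-z},\qquad\phi(z)=\frac{1+e^{M(z)}}{1-e^{M(z)}} .$$
Since $0<\Im M<\pi$, the function $\phi$ maps $\C_+$ into itself. The boundary values of $M$ are finite and nonzero a.e., with imaginary part $\pi\chi_A$. So the boundary values of $\phi$ are real a.e., and they lie in $(-1,1)$ on $A$ and outside $[-1,1]$ off $A$. From $iyM(iy)\to-2$ we get $\phi(iy)/(iy)\to1$ as $y\to\infty$.

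Let $h\geq0$ be continuous with compact support, and let $u$ be its Poisson extension. Then $u\circ\phi$ is bounded and harmonic, with boundary values $h\circ\phi$. Computing $\pi y\,u(\phi(iy))$ in two ways, we find
$$\int\frac{y^2}{t^2+y^2}\,h(\phi(t))\,dt=\int\frac{y\,\Im\phi(iy)}{|t-\phi(iy)|^2}\,h(t)\,dt .$$
As $y\to\infty$ this becomes $\int h\circ\phi=\int h$. Hence $\phi$ preserves Lebesgue measure.

For $a\in\C_+$ the function $(\phi-\bar a)^{-1}$ is bounded and analytic in $\C_+$, with boundary values in $L^2$. It therefore belongs to the Hardy space $H^2$. The functions $(t-\bar a)^{-1}$ span a dense subspace of $H^2$, so the isometry $h\mapsto h\circ\phi$ maps $H^2$ into $H^2$. By conjugation it maps $\overline{H^2}$ into $\overline{H^2}$. These are the two eigenspaces of $\HH$, which proves the commutation.
\end{proof}

The last ingredient is the lamination argument familiar from the calculus of variations \cite{Mu}. Oscillations along lines of positive slope are asymptotically invisible to $P$.

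\begin{lemma}[lamination]\label{Llam}
Let $0\leq f\leq\chi_{A\times B}$. There are sets $V_N\subset A\times B$ with $|V_N|=\int f$ and $\|P\chi_{V_N}-Pf\|\to0$.
\end{lemma}

\begin{proof}
Modifying a set by measure $\eta$ changes $P\chi_V$ by at most $\sqrt\eta$ in norm, so it is enough to have $|V_N|\to\int f$. By approximation we may assume that $f=\sum t_j\chi_{F_j}$ is a finite sum with disjoint $F_j\subset A\times B$. Let $V_N$ be the set where $\{N(x-y)\}<f(x,y)$. Then
$$\chi_{V_N}-f=\sum_j\chi_{F_j}\,p_j(N(x-y)),$$
where the $p_j$ are bounded, $1$-periodic and of mean zero.

For any bounded $1$-periodic $p$ and any $F$ of finite measure, Fej\'er's lemma gives $\int_Fp(N(x-y))\to|F|\int_0^1p$. Hence $|V_N|\to\int f$. Applied to $|p_j-q|^2$, the same lemma allows us to replace $p_j$ by a trigonometric polynomial $q$ of mean zero, with an arbitrarily small error in $L^2$ as $N\to\infty$. Finally, for an integer $k\neq0$ the point $2\pi kN(1,-1)$ is at distance at least $2\pi N$ from $Q_{1,3}$. So, with the unitary Fourier transform,
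$$\big\|P\big(\chi_Fe^{2\pi ikN(x-y)}\big)\big\|^2\leq\int_{|\xi|\geq2\pi N}|\widehat{\chi_F}|^2\longrightarrow0 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Dilations of either variable commute with $\H$, so we may assume $|A|=|B|=2$. Let $\phi$ and $\psi$ be the maps of Lemma \ref{Lsub} for $A$ and $B$, and put $Uf(x,y)=f(\phi(x),\psi(y))$. Then $U$ is an isometry of $L^2(\R^2)$, it commutes with $P$, and $U\chi_R=\chi_{A\times B}$.

\emph{Step 1: the inequality.} The function $Ug$ is fixed by $P$, equals $1$ on $A\times B$, and has norm $\pi$. For $f$ vanishing outside $A\times B$,
$$\Big|\int f\Big|=|\langle f,Ug\rangle|=|\langle Pf,Ug\rangle|\leq\pi\|Pf\|=\frac\pi2\|\H f-f\| .$$
This is \eqref{main}.

\emph{Step 2: independence of $A$ and $B$.} By Lemma \ref{Llam}, the infimum in (ii) equals $\delta^{-1/2}\inf\|Pf\|$, where $f$ ranges over the set
$$\mathcal K_\delta(A\times B)=\Big\{f:\ 0\leq f\leq\chi_{A\times B},\ \int f=4\delta\Big\}.$$
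The operator $U$ maps $\mathcal K_\delta(R)$ into $\mathcal K_\delta(A\times B)$ and preserves $\|Pf\|$. Its adjoint is a positivity-preserving contraction which commutes with $P$. It satisfies $U^*\chi_{A\times B}=\chi_R$ and $\langle U^*f,\chi_R\rangle=\langle f,\chi_{A\times B}\rangle$. So $U^*$ maps $\mathcal K_\delta(A\times B)$ into $\mathcal K_\delta(R)$ and does not increase $\|Pf\|$. Therefore, for all $A$ and $B$,
\begin{equation}\label{convex}
\kappa(\delta)=\delta^{-1}\inf\{\|Pf\|:\ f\in\mathcal K_\delta(R)\}.
\end{equation}
Since $t\mathcal K_\delta(R)\subset\mathcal K_{t\delta}(R)$ for $0<t\leq1$, the function $\kappa$ is nondecreasing. Since $\HH$ is skew-adjoint, $\langle\H\chi_R,\chi_R\rangle=0$. Thus $\|P\chi_R\|^2=2$ and $\kappa(1)=\sqrt2$.

\emph{Step 3: the upper bound.} Put $s=4\delta/\pi$. If $s\leq1$, take $f=\chi_{E_\alpha}$ with $\sin\alpha=s$. The Taylor coefficients of $\arcsin$ are nonnegative, so
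$$\|Pf\|^2=s\arcsin s\leq s^2\Big(1+\Big(\frac\pi2-1\Big)s^2\Big)\leq s^2(1+\delta^2).$$
If $s>1$, then $\delta>\pi/4$ and $\kappa(\delta)^2\leq2\leq\frac{16}{\pi^2}(1+\delta^2)$.

\emph{Step 4: the lower bound.} For real $f\in L^2(R)$ put $f^\perp=Pf-\pi^{-2}(\int f)\,g$. By Lemma \ref{Ldual}, $f^\perp$ is orthogonal to $g$. Hence, for two such functions,
\begin{equation}\label{pyth}
\langle Pf_1,Pf_2\rangle=\frac1{\pi^2}\int f_1\int f_2+\langle f_1^\perp,f_2^\perp\rangle .
\end{equation}
Let $f\in\mathcal K_\delta(R)$, so that $\int f=\pi s$. Since $s\leq4/\pi<\pi/2$, we may put $e=\chi_{E_s}$. Lemma \ref{Lell} and \eqref{pyth} give $\|e^\perp\|^2=\sin s\,(s-\sin s)\leq s^4/6$ and
$$\langle f^\perp,e^\perp\rangle=s^2-\int_{C_s}f-s\sin s\geq s(s-\sin s)-\frac{s^4}{12}\geq\frac{s^4}{12}\Big(1-\frac{s^2}{10}\Big).$$
By the Cauchy--Schwarz inequality,
$$\|Pf\|^2=s^2+\|f^\perp\|^2\geq s^2+\frac{s^4}{24}\Big(1-\frac{s^2}{10}\Big)^2\geq s^2\Big(1+\frac{\delta^2}{22}\Big).$$
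The last step uses $(1-s^2/10)^2>0.7$ and $s^2\geq1.6\,\delta^2$. This completes the proof of \eqref{kappa}.

\emph{Step 5: extremal sequences.} The formulas for $E_\alpha$ in (iii) are contained in Lemma \ref{Lell}. Let $f_j=\chi_{V_j}/|V_j|$, and suppose that the quotient of the two sides of \eqref{main} tends to $1$. This means $\|Pf_j\|\to1/\pi$. By \eqref{pyth}, $f_j^\perp\to0$, that is, $Pf_j\to g/\pi^2$ in $L^2$.

If a subsequence of the $f_j$ converges weakly to a probability measure $\nu$ on $R$, its Fourier transforms converge to $\hat\nu$ locally uniformly. Hence $\hat\nu=\hat g/\pi^2$ a.e.\ on $Q_{1,3}$. Since $\hat\nu$ is entire, this determines $\nu$. So all such sequences have the same limit. For the ellipses $|x-y\cos\alpha|<\sin\alpha\sqrt{1-y^2}$, $\alpha\to0$, the limit is the semicircle law on the diagonal.
\end{proof}

\begin{question}
Formula \eqref{convex} expresses $\kappa(\delta)$ as the value of a convex problem, and \eqref{kappa} determines it up to a factor $1+O(\delta^2)$. We have not found its exact value for $0<\delta<1$. Is there a closed form?
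\end{question}

\section{Dyadic case}\label{sec:dyadic}

Let $I_0=[0,1)$. Decompose $L^2(I_0)=W\oplus W'$, where $W$ is spanned by $\chi_{I_0}$ and $h_{I_0}$, and $W'$ is the closed span of the $h_I$ with $I\subsetneq I_0$. The shift $\mathcal S_0$ maps $W'$ onto itself. The Haar expansion of a function in $W$ involves only the intervals $[0,2^k)$, $k\geq0$, whose siblings are disjoint from $I_0$. So every function in $\mathcal S_0W$ vanishes on $I_0$.

For real $f\in L^2(I_0^2)$ write $f=f'+f''$, where $f'$ is the orthogonal projection of $f$ onto $W'\otimes W'$. Then $\S f'\in W'\otimes W'$, while $\S f''$ vanishes on $I_0^2$. Hence $\langle\S f,f\rangle=\langle\S f',f'\rangle$, and
\begin{equation}\label{dy}
\|\S f-f\|^2=2\|f''\|^2+\|\S f'-f'\|^2\geq2\Big(\int f\Big)^2 .
\end{equation}
Equality holds if $f-(\int f)\chi_{I_0^2}$ belongs to $W'\otimes W'$ and is fixed by $\S$. For $f=\chi_V$, inequality \eqref{dy} is the lower bound in Theorem \ref{T2}.

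The extremal sets are built with the sibling pairing of \cite[Section 3]{ADPP}, extended to squares off the diagonal. For a dyadic square $Q=I\times J$ let $Q^*=I'\times J'$, where the prime denotes the sibling. Put
$$b_Q=\epsilon_Q\,|I|\,h_I\otimes h_J,$$
where $\epsilon_Q=-1$ if $I$ is a left half and $J$ is a right half, and $\epsilon_Q=1$ otherwise. Inspection of the four cases shows that $\S b_Q=b_{Q^*}$.

For $k\geq1$ let $r_k$ be the sum of the $b_Q$ over all dyadic squares $Q\subset I_0^2$ of side $2^{-k}$. It takes the values $\pm1$ on $I_0^2$. On each such $Q$ the function $r_k$ has mean zero and $r_1,\dots,r_{k-1}$ are constant. Thus the $r_k$ are independent symmetric signs on $I_0^2$.

Moreover, each $r_j$ with $j<k$ takes the same value on $Q$ and on $Q^*$. For $j<k-1$ this holds because $r_j$ is constant on the common parent. For $j=k-1$ it holds because $Q$ and $Q^*$ are diagonally opposite quarters of that parent. It follows that every product $r_{j_1}\cdots r_{j_m}$ with $j_1<\dots<j_m=k$ has the form $\sum c_Qb_Q$ with $c_Q=c_{Q^*}$. Such a function lies in $W'\otimes W'$ and is fixed by $\S$. By the Walsh expansion, the same is true of every square-integrable function of $(r_1,r_2,\dots)$ with mean zero.

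The function $T=\sum_{k\geq1}2^{-k-1}(1+r_k)$ is uniformly distributed on $[0,1]$. So the set $V=\{T<\delta\}\subset I_0^2$ has measure $\delta$ and gives equality in \eqref{dy}. This proves Theorem \ref{T2}. For $\delta=2^{-n}$ the set $V$ is, up to a null set, a finite union of dyadic squares.

\section{The classification of polygonal invariant sets}\label{sec:class}

We use the following result of \cite[Theorem 8]{ADPP}.

\medskip
\noindent\textbf{Arrangement theorem.} \emph{Suppose that a locally finite family of at least two distinct lines in the plane has no point lying on exactly two of its lines. Then the lines are all parallel, or they are all concurrent, or the family is an affine image of the triangular arrangement formed by the lines $x=m$, $y=m$ and $x+y=m$, $m\in\Z$.}
\medskip

In \cite{ADPP} this theorem is applied to sets which are already known to be sums of waves with jumps of fixed orientation. We shall obtain its hypothesis from the spectral condition alone, by blowing up at a vertex. The local statement is a piecewise constant variant of the oddness of invariant cones \cite[Theorem 6]{ADPP}.

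\begin{lemma}[jumps pass through vertices]\label{Lcone}
Let $G$ be constant on each sector cut out by distinct lines $L_1,\dots,L_k$ through the origin, and let $\hat G$ vanish on a nonempty open set. Then the jump of $G$ across $L_j$, in a fixed normal direction, is the same on both rays of $L_j$. Consequently $G(z)+G(-z)$ is a.e.\ constant.
\end{lemma}

\begin{proof}
Let $e_j$ and $n_j$ be a unit tangent and a unit normal of $L_j$. Let $\sigma_j^\pm$ be arc length on the ray in the direction $\pm e_j$, and let $a_j^\pm$ be the jump of $G$ across this ray in the direction $n_j$. Then
$$\nabla G=\sum_jn_j\,(a_j^+\sigma_j^++a_j^-\sigma_j^-).$$
Off the line $e_j\cdot\xi=0$, the Fourier transform of $\sigma_j^\pm$ is $\pm c/(e_j\cdot\xi)$, with an absolute constant $c\neq0$. Hence the rational vector function
$$\sum_j\frac{(a_j^+-a_j^-)\,n_j}{e_j\cdot\xi}$$
vanishes on an open set, and therefore identically. Its terms have their poles on distinct lines, so $a_j^+=a_j^-$ for every $j$. It follows that $G(z)-\frac12\sum a_j^+\sign(n_j\cdot z)$ has zero gradient, which gives the last assertion.
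\end{proof}

We also record an observation on sums of waves. If $f$ is bounded and $\ell$ is a nonzero linear form, the spectrum of $f(\ell)$ lies on the line $\R\nabla\ell$. It contains a nonzero point unless $f$ is a.e.\ constant, because a bounded function with spectrum in $\{0\}$ is constant. Distinct lines through the origin meet only there, so we obtain the following.

\begin{lemma}[uniqueness]\label{Luniq}
Let the $\ell_d$ be pairwise non-proportional and the $f_d$ bounded. Away from the origin, the spectrum of $\sum f_d(\ell_d)$ is the disjoint union of the spectra of its terms. In particular, the sum determines each $f_d$ up to an additive constant.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\chi_S$ be constant on the faces of a locally finite family $\mathcal A_0$, and let $\widehat{\chi_S}$ vanish on the open cone $\Gamma$. Let $p$ be a vertex of $\mathcal A_0$. As $r\to0^+$, the functions $\chi_S(p+rz)$ converge boundedly a.e.\ to a function $G_p(z)$ which is constant on sectors. This function coincides with $\chi_S(p+z)$ for small $z$. Translations and dilations preserve the vanishing of the Fourier transform on $\Gamma$, and so do limits of tempered distributions. Hence Lemma \ref{Lcone} applies to $G_p$.

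The jump of $\chi_S$ across a line of $\mathcal A_0$ is constant between consecutive vertices, and by the lemma it does not change at a vertex. So it is constant along the whole line. Discard the lines whose jump is zero, and call the remaining family $\mathcal A$. Then $\chi_S$ is a.e.\ constant on the faces of $\mathcal A$ and \emph{changes its value across every edge of $\mathcal A$}.

Suppose that exactly $k\geq2$ lines of $\mathcal A$ pass through $p$. The function $G_p$ is nonconstant with values $0$ and $1$, so the constant $G_p(z)+G_p(-z)$ must be $1$. Opposite sectors therefore carry different values. They are separated by $k$ changes of value, so $k$ is odd. In particular $k\neq2$.

If $\mathcal A$ has at most one line, there is nothing to prove. Otherwise the arrangement theorem applies. If the lines are parallel, $S$ is a union of parallel strips and half-planes. If they are concurrent, their number is odd and the sectors alternate, so $S$ is a fan. In the remaining case $\mathcal A$ consists of the lines $w_1\in\Z$, $w_2\in\Z$, $w_1+w_2\in\Z$ for suitable affine $w_1,w_2$. A $\{0,1\}$-valued function which changes its value across every edge is determined by its value on one face. The indicators of the carry set of $(w_1,w_2)$ and of its complement are two such functions, so $\chi_S$ is one of them.

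In each of the three cases $\chi_S$ is a constant plus a sum of bounded nonconstant waves, one for each direction occurring in $\mathcal A$; see \eqref{fan} and \eqref{carry}. By Lemma \ref{Luniq}, its spectrum lies in $Q_{2,4}\cup\{0\}$ exactly when the normals of all these directions lie in $Q_{2,4}$. This means that all the slopes are finite and positive.
\end{proof}

\begin{question}
The conjecture in \cite{ADPP} assumes local finiteness, and so does our proof. If the boundary of an invariant set is merely contained in countably many lines, must the set be a union of parallel lines, a cone, or a carry set?
\end{question}

\section{Two-valued sums of traveling waves}\label{sec:waves}

The main point is that a two-valued sum of at least two bounded waves is automatically polygonal. We first reduce to bounded profiles, by an averaging argument of the kind used for periodic decompositions; see the survey \cite{FR}.

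\begin{lemma}[bounded profiles]\label{Lbdd}
Let $F\in L^\infty(\R^2)$ be real, with spectrum in the union of distinct lines $L_d=\R\nabla\ell_d$, $1\leq d\leq n$. Then $F=\sum f_d(\ell_d)$ with real $f_d\in L^\infty(\R)$.
\end{lemma}

\begin{proof}
Let $e_d$ be a unit vector with $\ell_d(e_d)=0$. Let $F_d$ be a weak-star limit of the averages $\frac1{2T}\int_{-T}^TF(\cdot+te_d)\,dt$ along a sequence $T\to\infty$. It is invariant under translations along $e_d$, so $F_d=f_d(\ell_d)$ with $f_d$ bounded.

Let $\hat\eta$ be smooth and supported in a closed disc which meets no line $L_j$ with $j\neq d$. The bounded function $F*\eta$ has compact spectrum contained in $L_d$, so it is annihilated by some power of $\partial_{e_d}$. On each line parallel to $e_d$ it is a bounded polynomial, hence constant. Thus $F_d*\eta=F*\eta$, and $\hat F=\hat F_d$ near every nonzero point of $L_d$. Consequently $F-\sum F_d$ has spectrum in $\{0\}$ and is constant.
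\end{proof}

For a bounded measurable $f:\R\to\R$, call $a\in\R$ \emph{regular} if
$$\inf_{c\in\R}\frac1{2r}\int_{a-r}^{a+r}|f(x)-c|\,dx\longrightarrow0\qquad(r\to0),$$
and call $a$ a \emph{front} of $f$ otherwise.

\begin{lemma}[fronts are isolated]\label{Lfront}
Let $\chi_S=\sum_{d=1}^nf_d(\ell_d)$ a.e., where $n\geq2$, the $\ell_d$ are pairwise non-proportional, and the $f_d$ are bounded and not a.e.\ constant. Then the fronts of each $f_d$ have no finite accumulation point, and $S$ is polygonal.
\end{lemma}

\begin{proof}
It suffices to treat the fronts of $f_1$. After a linear change of variables and a rescaling of the profiles, we have $\ell_1=x$ and $\ell_d=y+\lambda_dx$ for $d\geq2$, with distinct $\lambda_d$.

\emph{Step 1: along a front, the other waves add up to a constant.} Let $a$ be a front of $f_1$ and put
$$c(y)=\sum_{d=2}^nf_d(y+\lambda_da),\qquad X_y=\{-c(y),\,1-c(y)\}.$$
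For a.e.\ $y$, each $y+\lambda_da$ is a Lebesgue point of $f_d$. For such $y$, the mean of $|\chi_S-f_1(\ell_1)-c(y)|$ over squares centered at $(a,y)$ tends to zero as the squares shrink. Since $\chi_S$ takes the values $0$ and $1$,
\begin{equation}\label{dist}
\frac1{2r}\int_{a-r}^{a+r}\dist(f_1(x),X_y)\,dx\longrightarrow0\qquad(r\to0).
\end{equation}
Suppose that $c(y)\neq c(y')$ for two such points $y,y'$. Then $X_y$ and $X_{y'}$ have at most one common point. So there are $t_0$ and $C$ such that
$$|t-t_0|\leq C\big(\dist(t,X_y)+\dist(t,X_{y'})\big)\qquad(t\in\R).$$
By \eqref{dist}, $a$ is regular, a contradiction. Hence $c$ is a.e.\ constant.

\emph{Step 2: fronts do not accumulate.} Taking Fourier transforms in Step 1, we get for every front $a$ of $f_1$
$$\sum_{d=2}^ne^{i\lambda_da\xi}\hat f_d(\xi)=0\quad\text{on }\R\setminus\{0\},$$
in the sense of distributions. Fix $\xi_0\neq0$ in the spectrum of $f_2$. For any $n-1$ fronts $a_2,\dots,a_n$ we must have
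\begin{equation}\label{det}
\det\big(e^{i\lambda_da_j\xi_0}\big)_{j,d=2}^n=0 .
\end{equation}
Otherwise the matrix $(e^{i\lambda_da_j\xi})$ would have a smooth inverse near $\xi_0$, and $\hat f_2$ would vanish there.

If the fronts accumulated at $a_*$, we could divide \eqref{det} by $\prod_{j<k}(a_k-a_j)$ and let distinct fronts $a_j$ tend to $a_*$. The limit is a nonzero multiple of the Wronskian at $a_*$ of the functions $a\mapsto e^{i\lambda_d\xi_0a}$. This Wronskian is not zero, because the numbers $\lambda_d\xi_0$ are distinct. This contradiction proves the first assertion.

\emph{Step 3: $S$ is polygonal.} The lines $\ell_d=a$, where $a$ is a front of $f_d$, form a locally finite family. Let $\Omega$ be one of its faces. For $p\in\Omega$ every $\ell_d(p)$ is regular for $f_d$. So the mean oscillation of $\chi_S$ over squares centered at $p$ tends to zero as the squares shrink.

Suppose that $\chi_S$ is not a.e.\ constant on $\Omega$. Sliding a small square from a density point of $S$ to a density point of its complement, we find a closed square in $\Omega$ in which $S$ has density exactly $\frac12$. Every such square contains a closed square of half the side with the same property. Indeed, the densities in its four quarters average to $\frac12$, and the density depends continuously on the position. We obtain nested squares shrinking to a point $p\in\Omega$. Each is contained in the square of twice its side centered at $p$, in which both $S$ and its complement have density at least $\frac18$. This contradicts the preceding paragraph.
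\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Assume (a), and choose $e_d\neq0$ with $\ell_d(e_d)=0$. The difference operator with step $te_d$ annihilates $f_d(\ell_d)$. So the product of these $n$ operators annihilates $\chi_S$, that is,
$$\prod_{d=1}^n\big(e^{it\,e_d\cdot\xi}-1\big)\,\widehat{\chi_S}=0\qquad(t\in\R).$$
At a point $\xi$ lying on none of the lines $e_d\cdot\xi=0$, the product is nonzero for small $t>0$. This gives (b).

Assume (b). By Lemma \ref{Lbdd}, $\chi_S$ is a sum of bounded waves in distinct directions. If at most one of them is nonconstant, $S$ is a union of parallel lines. Otherwise we absorb the constant ones into the others, and Lemma \ref{Lfront} shows that $S$ is polygonal. The complement of finitely many lines contains an open cone, so Theorem \ref{T3} gives (c).

The implication from (c) to (a) follows from \eqref{fan} and \eqref{carry}. For the last assertion, Lemma \ref{Luniq} shows first that $S$ is not a union of parallel lines, and then that the given decomposition agrees with \eqref{fan} or \eqref{carry}.
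\end{proof}

\begin{corollary}[floor rigidity]\label{Cfloor}
Let $\mu\neq0$ and let $N_1,N_2,N_3:\R\to\Z$ be measurable, with $N_1-\mu x$, $N_2-\mu x$ and $N_3+\mu x$ bounded. Suppose that $N_1(u)+N_2(v)+N_3(u+v)\in\{m,m+q\}$ a.e., for integers $m$ and $q\geq1$. Then there are $\rho_1,\rho_2\in\R$ such that, a.e.\ and up to additive integer constants,
$$N_j(x)=q\Big\lfloor\frac{\mu x}q+\rho_j\Big\rfloor\quad(j=1,2),\qquad N_3(x)=-q\Big\lfloor\frac{\mu x}q+\rho_1+\rho_2\Big\rfloor .$$
\end{corollary}

\begin{proof}
Put $f_1=N_1-\mu x$, $f_2=N_2-\mu x$ and $f_3=N_3+\mu x$. Then
$$f_1(u)+f_2(v)+f_3(u+v)=m+q\chi_S$$
for some set $S$. Since $\mu\neq0$, none of the $f_d$ has finite essential range. By Theorem \ref{T4}, $S$ is a carry set, and the three terms equal $q\{w_1\}$, $q\{w_2\}$, $q\{w_3\}$ up to constants, with $w_1+w_2+w_3=0$. Here $w_1$, $w_2$, $w_3$ are affine functions of $u$, $v$, $u+v$ respectively. Hence, for some $\beta,\rho_1,\rho_2$,
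$$w_1=-\beta u-\rho_1,\qquad w_2=-\beta v-\rho_2,\qquad w_3=\beta(u+v)+\rho_1+\rho_2 .$$
Then $N_1(x)=(\mu-q\beta)x+q\lfloor\beta x+\rho_1\rfloor+\mathrm{const}$ a.e. As $N_1$ is integer-valued, $\beta=\mu/q$ and the constant is an integer. The formulas for $N_2$ and $N_3$ follow in the same way.
\end{proof}

The case $q=1$ is the conclusion of \cite[Conjecture 1]{ADPP}. The factor $q$ cannot be omitted in general, since multiplying a solution by an integer gives another two-valued sum. If $\mu=0$ and the $N_d$ are nonconstant, Theorem \ref{T4} leaves only the three-line fans, as was also conjectured there.

\begin{remark}[infinitely many speeds]
Theorem \ref{T4} does not extend to countably many waves, even with periodic profiles. Let $u=y-x$, $v=y-x/2$, and
$$b(\zeta)=\frac{2\zeta-1}{2-\zeta},\qquad\Theta=e^{iu}\,b(e^{iv}),\qquad S=\{\Re\Theta>0\}.$$
The function $\Theta$ is unimodular, and $\chi_S=\frac12+\sum_{k\geq1}c_k(\Theta^k+\overline\Theta^k)$ in $L^2_{\rm loc}$, with $c_1\neq0$. So $\chi_S$ is doubly periodic, and its nonzero frequencies have the form $\pm(k\nabla u+j\nabla v)$ with $k\geq1$, $j\geq0$. All those with $k=1$ occur, because no Taylor coefficient of $b$ vanishes. Thus $S$ is invariant, and $\chi_S$ is a sum of periodic waves with infinitely many distinct speeds. This answers Question 6 of \cite{ADPP} in the negative.
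\end{remark}

\end{document}
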